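\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mC}{\mathbb C}\newcommand{\mG}{\mathbb G}\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}\newcommand{\mR}{\mathbb R}
\newcommand{\calC}{\mathcal C}\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}\newcommand{\calV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{THE VOLUME OF NEF DIVISORS ON AN ALMOST HOMOGENEOUS VARIETY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
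Let a connected linear algebraic group act with a dense orbit on a projective variety of dimension $n$. We attach to a nef divisor $D$ a sequence of $n$ successive minima, defined by the degrees of the orbits of one-parameter subgroups, and we prove that their product equals $D^n$ up to a factor bounded in terms of $n$ alone. This gives a criterion for bigness and a formula for the Iitaka dimension. For spherical varieties we also give a criterion in terms of the colored fan, which extends Ruzzi's criterion for symmetric varieties.\\
\textit{keywords}: Almost homogeneous varieties, Spherical varieties, Big divisors.
\end{abstract}

\maketitle

\section*{Introduction}

A nef divisor $D$ on a projective variety of dimension $n$ is big exactly when its volume $D^n$ is positive. When a group acts, one would like to decide this from simpler data. For spherical varieties, the nef divisors were described by Brion \cite{Br89}, who later determined the effective cone of the wonderful ones \cite{Br07}. Ruzzi \cite{Ru} proved that a nef $G$-stable divisor on a projective symmetric variety is big if and only if the sum of its weights at the closed orbits is orthogonal to no irreducible factor of the restricted root system. He expressed the hope that this extends to all sober spherical varieties.

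For toric varieties there is a quantitative statement. The degree of $D$ on the closure of a one-parameter subgroup is a width of the moment polytope, and the geometry of numbers compares $D^n$ with the product of the successive minima of these widths. Ambro and Ito \cite{AI} compared the smallest width with the Seshadri constant. They also proved an analogue of Minkowski's second theorem on arbitrary varieties, for minima defined by base loci of linear systems rather than by degrees of curves.

We consider an arbitrary connected linear algebraic group acting with a dense orbit, with no assumption on the stabilizer or on the singularities. Let $\delta_i$ be the infimum of the $t$ such that the one-parameter subgroups whose orbit through the base point has degree at most $t$ generate a group whose orbit has dimension at least $i$. Our main result (Theorem \ref{main}) is that, for every nef $\mR$-divisor,
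\[c_n\,\delta_1\cdots\delta_n\ \leq\ D^n\ \leq\ n!\,\delta_1\cdots\delta_n ,\]
where $c_n>0$ depends only on $n$. The constant $n!$ is optimal. In particular a nef $\mQ$-divisor is big if and only if it is positive on every one-dimensional orbit of a one-parameter subgroup through the base point. More precisely, its Iitaka dimension is the number of non-zero minima (Corollary \ref{iitaka}). Along the way we show that the Seshadri constant lies between $\delta_1/18n$ and $\delta_1$ (Corollary \ref{seshadri}). By a separate and elementary argument, we extend the combinatorial form of Ruzzi's criterion to all projective spherical varieties, sober or not (Theorem \ref{spherical}).

The upper bound comes from reduction modulo $p$. For the lower bound, a zero estimate reduces the problem to bounding the largest minimum. Bend-and-break gives a normal subgroup generated by one-parameter subgroups of small degree. We divide by it, use induction on the dimension, and lift one-parameter subgroups from the quotient. For the role of such orbits as minimal rational curves on symmetric varieties, see \cite{BF} and \cite{BKP}.

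\section{Notation}

\subsection{First definitions}
We work over $\mC$; the results extend to algebraically closed fields of characteristic zero by the Lefschetz principle. Let $G$ be a connected linear algebraic group with Lie algebra $\fg$. Let $X$ be an irreducible projective $G$-variety of dimension $n\geq1$, let $x\in X$ be a point with dense orbit, and let $H$ be its stabilizer. Nef $\mQ$-divisors and $\mR$-divisors are combinations of Cartier divisors. We write $a\lesssim b$ if $a\leq cb$ for a constant $c$ depending only on $n$.

A \textit{one-parameter subgroup} is a closed subgroup isomorphic to $\mG_a$ or $\mG_m$. Such subgroups generate any connected linear algebraic group, and they lift along surjective homomorphisms. Any family of irreducible curves through $1\in G$ generates a closed connected subgroup, in which some finite product $C_1\cdots C_r$ of members of the family is dense.

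\subsection{Successive minima}
Let $D$ be a nef $\mR$-divisor. The \textit{degree} of a one-parameter subgroup $A$ is $D\cdot\ol{Ax}$; it is $0$ if $A\subset H$. For $t\geq0$, let $G_t$ be the subgroup generated by the one-parameter subgroups of degree at most $t$. It contains $H^0$ and is normalized by $H$. We set
\[\delta_i=\delta_i(D):=\inf\{t\geq 0:\ \dim G_tx\geq i\},\qquad 1\leq i\leq n.\]
For a closed connected subgroup $K$, we denote by $\delta_i(K)$ the minima of $D$ on the $K$-variety $\ol{Kx}$. Clearly $\delta_i(K)\geq\delta_i$.

We need an auxiliary invariant. A \textit{$t$-curve} is an irreducible closed curve $C\subset G$ through $1$ such that either $C\subset H$ or $D\cdot\ol{Cx}\leq t\mult_x\ol{Cx}$. Every irreducible curve of $X$ through $x$ has the form $\ol{Cx}$ for some irreducible curve $C$ through $1$. We set
\[\sigma=\sigma(D):=\inf\{t\geq0:\ \text{the $t$-curves generate } G\}.\]
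A closed subgroup which contains $H^0$ and has a dense orbit through $x$ is equal to $G$. Hence $\sigma\leq\delta_n$.

\subsection{Reductions}\label{red}
These numbers are homogeneous in $D$. They do not change under pull-back by an equivariant birational morphism, nor if we divide $G$ by the kernel of the action. If $L_j\to D$ and the classes $L_j-D$ are ample, then $\delta_i(L_j)\to\delta_i(D)$ and $\sigma(L_j)\to\sigma(D)$. Indeed, the invariants can only increase from $D$ to $L_j$, and each group involved is generated by finitely many of the relevant curves.

Therefore our inequalities need only be proved in the following \textit{standard situation}: $X$ is normal, $G$ acts faithfully, and $D=L$ is very ample and $G$-linearized. We then put $V=H^0(X,L)$ and choose $v\in V^*$ over $x\in\mP(V^*)$.

For $L$ ample, let $d(A)$ be the degree of the closure of a general orbit of a one-parameter subgroup $A$. It bounds the degree of every conjugate of $A$. In the standard situation, $d(\exp\mC e)$ is the largest $j$ with $e^jV\neq0$ when $e$ is nilpotent. If $A\simeq\mG_m$, then $d(A)$ is the difference of the extreme weights of $A$ in $V$.

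\subsection{Results that we use}\label{tools}
\begin{enumerate}
\item (Miyaoka and Mori; \cite{Ko}, Theorem II.5.8.) Let $W$ be a smooth projective variety and $M$ a nef divisor on it. Let $f:C\to W$ be a morphism from a smooth projective curve, with $\deg f^*K_W<0$. Then each point of $f(C)$ lies on a rational curve $R$ with $M\cdot R\leq 2\dim W\,\deg f^*M/\deg f^*(-K_W)$.

\item (\cite{BDPP}, Theorem 0.2.) A divisor on a smooth projective variety which is not pseudo-effective has negative degree on the members of some covering family of irreducible curves.

\item (B\'ezout; \cite{Fu}, \S\S12.3--12.4.) Let $M$ be very ample on $X$. Let $Y$ be a $k$-dimensional component of the base locus of a subsystem of $|M|$, meeting the smooth locus of $X$. If all the members have multiplicity at least $q$ along $Y$, then $q^{n-k}M^k\cdot Y\leq M^n$.

\item (Lelong.) Let $\psi:C\to\mP^N$ be a non-constant morphism from a smooth projective curve. Normalize the Fubini--Study area so that lines have area $1$. Then the part of $C$ mapped into the open ball of angular radius $r$ about a point $q$ has area at least $\sin^2r\cdot\deg\psi^{-1}(q)$, where $\psi^{-1}(q)$ is the scheme-theoretic fibre. Taking $\cos2r=3/4$, we see that if the points $q_i$ have unit representatives with $|\langle q_i,q_j\rangle|\leq3/4$ for $i\neq j$, then $\sum\deg\psi^{-1}(q_i)\leq8\deg\psi^*\calO(1)$.

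\item If $G$ is a torus, then $\delta_1\cdots\delta_n\leq(8/\pi)^nL^n$. Indeed, let $P$ be the moment polytope and $Q=P-P$. The $\delta_i$ are the successive minima of the polar body $Q^\circ$, so $\delta_1\cdots\delta_n\vol Q^\circ\leq2^n$ by Minkowski's second theorem. Moreover $\vol Q\vol Q^\circ\geq\pi^n/n!$ by \cite{Ku}, and $\vol Q\leq4^n\vol P=4^nL^n/n!$ by \cite{RS}. For the first minimum this argument appears in \cite{ABT}.
\end{enumerate}

\section{Curves which generate the group}

In this section we are in the standard situation. The first part of the next lemma is a bound for log canonical thresholds. Hwang \cite{Hw} obtained bounds of this kind from chains of curves. We use instead the relation between thresholds and Frobenius powers (see \cite{MTW}), which also controls the volume.

\begin{lem}\label{modp}
\begin{enumerate}
\item Let $u_1,\dots,u_n$ be formal coordinates at $x$ and let $b_1,\dots,b_n\geq0$ be integers. The Taylor series of any non-zero $s\in V$ contains a monomial $u^\alpha$ with $\sum b_i\alpha_i\leq\sigma\sum b_i$.
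\item If $Y$ is a $k$-dimensional subvariety which contains $x$ and is smooth there, then
\[L^n/n!\leq\sigma^{n-k}\,(L^k\cdot Y)/k!.\]
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to prove both statements with any $t>\sigma$ in place of $\sigma$. Choose $t$-curves such that $C_1\cdots C_rx$ is dense. In (1), let $\nu$ be the weighted order of $s$. By increasing the weights slightly, we may take them real and positive. The ideal of the series of weighted order at least $\nu$ then contains a power of $\fm_x$, so we may suppose that the $u_i$ are algebraic.

Spread out the data over a finitely generated ring and pass to a general geometric fibre of large characteristic $p$. The following are preserved: the density of $C_1\cdots C_rx$, the surjectivity of $\fg\to T_xX$, the integrality of the varieties, the degrees and multiplicities of the curves, the smoothness of $Y$ at $x$, and the weighted order of $s$. So are $h^0(X,mL)$ and $h^0(Y,mL)$ for $m\geq m_0$, with $m_0$ independent of $p$. Let $I^{[p]}$ denote the ideal generated by the $p$-th powers of the elements of an ideal $I$. It is stable under all derivations.

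Let $I$ be the ideal of a smooth germ at a point of the open orbit, and let $\xi_1,\dots,\xi_c\in\fg$ give a basis of its normal space. For a section $f$ of $mL$ we have:
\begin{equation}\label{frob}
\text{if $\xi^\alpha f\in I$ whenever $0\leq\alpha_i<p$ for all $i$, then $f\in I^{[p]}$.}
\end{equation}
Indeed, choose generators $z_j$ of $I$ such that the matrix $(\xi_iz_j)$ is the identity modulo $I$. If $f\notin I^{[p]}$, let $l$ be maximal with $f\in I^l+I^{[p]}$. Then $f\equiv\sum f_\alpha z^\alpha$ modulo $I^{[p]}$, with $|\alpha|=l$, all $\alpha_i<p$, and some $f_\alpha\notin I$. For that $\alpha$ we get $\xi^\alpha f\equiv\alpha!f_\alpha\not\equiv0$ modulo $I$.

Let $m$ be the largest integer with $mt<p$. We claim that a section $f$ of $mL$ which lies in $\fm_x^{[p]}$ is zero. Let $W$ be the $\fg$-module generated by $f$; it has $x$ as a base point. If $gx$ is any base point, then $W\subset\fm_{gx}^{[p]}$ by \eqref{frob}. So, for $C_j\not\subset H$, each element of $W$ has at least $p\mult_x\ol{C_jx}$ zeros on the normalization of $g\ol{C_jx}$. This exceeds the degree of $mL$ on that curve, hence $gC_jx$ consists of base points. The same is trivially true if $C_j\subset H$. By iteration $W$ vanishes on $C_1\cdots C_rx$, which proves the claim.

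Applied to $s^m$, the claim gives $m\nu\leq(p-1)\sum b_i$. Together with \eqref{frob}, it shows that $f\mapsto(\xi^\alpha f|_Y)_\alpha$ is injective, so $h^0(X,mL)\leq p^{n-k}h^0(Y,mL)$. Both statements follow as $p\to\infty$.
\end{proof}

The next lemma goes in the opposite direction. Its proof follows the zero estimates of Philippon \cite{Ph}; compare \cite{EKL} and \cite{Na}.

\begin{lem}\label{zero}
There is a closed connected subgroup $K$ such that $Y=\ol{Kx}$ has dimension $k<n$ and $L^n\geq(\sigma/2n)^{n-k}\,L^k\cdot Y$.
\end{lem}

\begin{proof}
Let $E$ be the exceptional divisor of the blow-up at $x$ of an equivariant resolution of $X$. If $L-tE$ is not pseudo-effective, then \S\ref{tools}(2) shows that the images of the $t$-curves are dense in $X$, so $t\geq\sigma$. Thus $L-tE$ is big for $0\leq t<\sigma$. Hence there are positive integers $m,q$ with $q/m\geq\sigma/2n$, and a non-zero section $s$ of $mL$ with $\mult_xs>nq$.

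For $0\leq j\leq n$, put $Z_j=\{g\in G:\mult_{gx}s>jq\}$. These closed sets are nested and non-empty, and their components have codimension between $1$ and $n$. So some $Z_j$ and $Z_{j+1}$ have a common component $W$. Let $K$ be the identity component of $\{h:Wh=W\}$. Then $H^0\subset K\neq G$, so $k<n$.

Consider the sections $g^{-1}\xi_1\cdots\xi_ls$, with $g\in W$, $\xi_i\in\fg$ and $l\leq jq$. They all vanish at $hx$ exactly when $Wh\subset Z_j$. If $\Sigma\ni1$ is irreducible and $W\Sigma\subset Z_j$, then $W\Sigma=W$, so $\Sigma\subset K$. Hence $Y$ is a component of their base locus. They have multiplicity at least $q$ along $Y$, because $WK\subset Z_{j+1}$. Now apply \S\ref{tools}(3).
\end{proof}

\section{A one-parameter subgroup with small orbits}

\begin{prop}\label{short}
In the standard situation there is a one-parameter subgroup $A$ with $d(A)\leq18n\,\sigma$.
\end{prop}

The main case is that of a finite stabilizer, where we apply bend-and-break in a compactification of $G$. We need two lemmas. The first turns curves into subgroups, and the second makes the bound independent of the order of $H$.

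\begin{lem}\label{bb}
Suppose that $H$ is trivial and $L$ is ample, and let $X'\to X$ be an equivariant resolution.
\begin{enumerate}
\item If $f:C\to X'$ is a morphism from a smooth projective curve whose image meets the open orbit, then $\delta_1\deg f^*(-K_{X'})\leq2n\deg f^*L$.
\item If $G$ is commutative and $z:G\to\mG_a$ is a non-zero homomorphism, then $-K_{X'}$ is linearly equivalent to the sum of $\ol{\ker z}$ and an effective divisor supported outside the open orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Identify $G$ with the open orbit. By \S\ref{tools}(1), it suffices to show that the least degree of a curve of $X$ through $1$ is attained by a one-parameter subgroup. Let $R$ be a curve of that degree through $1$, and let $S\subset G$ be its stabilizer. If $S$ is infinite, then $R=\ol{S^0}$. Otherwise the orbit of $R$ in the Chow variety is $G/S$. Its members through $1$ are the $c^{-1}R$ with $c\in R\cap G$, and they form a closed affine curve in $G/S$. A point at infinity of this curve is a cycle through $1$ of the same degree, hence an irreducible curve by minimality. It lies in the boundary of the orbit, so its stabilizer is infinite.

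(2) Let $\omega$ be an invariant volume form. Its polar divisor $\Delta\sim-K_{X'}$ is the zero divisor of the exterior product of a basis of $\fg$. Since $dz$ is a contraction of $\omega$ with $n-1$ elements of $\fg$, its poles are bounded by $\Delta$. The same then holds for $z$, and $\dv(z)+\Delta$ is the required divisor.
\end{proof}

\begin{lem}\label{finite}
Suppose that $G$ is not commutative, and that $H$ is finite and meets the center trivially. Then there is a non-constant orbit map $\psi:G\to\mP^N$ of a linear action with the following properties:
\begin{enumerate}
\item its coordinates are linear combinations of minors of $\Ad g$, the empty minor $1$ included;
\item for some Hermitian product, any two distinct points of $\psi(H)$ have unit representatives whose product has modulus at most $3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
View $H$ as a group of unitary operators of $\fg$. Call a subspace $W\subset\fg$ \textit{split} if the Pl\"ucker lines of the $\gamma W$, $\gamma\in H$, are pairwise equal or orthogonal. If some split $W$ is not an ideal, take $\psi(g)=\Ad(g)W$. So suppose that all split subspaces are ideals. This applies to the $H$-stable ones, hence $\fg$ is a direct sum of minimal ideals, that is, it is reductive.

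We claim that $\|\gamma-1\|\geq1$ in the operator norm for each $\gamma\neq1$ in $H$. The argument goes back to Blichfeldt \cite{Bl}. Suppose that $\|\gamma-1\|<1$ and let $W$ be the fixed space of $\gamma$. Let $\gamma_0$ be any conjugate of $\gamma$ in $H$, and put $\gamma_{j+1}=\gamma_j\gamma\gamma_j^{-1}$. For $w\in W$ we have $(\gamma_{j+1}-1)w=\gamma_j(\gamma-1)(\gamma_j^{-1}-1)w$, so
\[\|(\gamma_{j+1}-1)w\|\leq\|\gamma-1\|\,\|(\gamma_j-1)w\|.\]
As $H$ is finite, $\gamma_j$ fixes $W$ pointwise for large $j$. If $\gamma_{j+1}W=W$, then $\gamma_j^{-1}W$ is $\gamma$-stable. It meets $W^\perp$ trivially because $\|\gamma_j-1\|<1$, so it equals $W$. By descending induction $\gamma_0W=W$.

Thus the normal subgroup of $H$ generated by $\gamma$ preserves $W$ and $W^\perp$. These two modules have no common constituent, so $W$ is a sum of isotypic components. The isotypic components are mutually orthogonal and permuted by $H$. Hence $W$ is split, so it is an ideal. But it contains a Cartan subalgebra, so $W=\fg$ and $\gamma=1$. This proves the claim.

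Now let $\psi(g)$ be the Pl\"ucker point of the graph of $\Ad g$ in $\fg\oplus\fg$. For $\gamma\neq\gamma'$ in $H$, let $e^{i\theta_j}$ be the eigenvalues of $\gamma^{-1}\gamma'$, with $|\theta_j|\leq\pi$. The product of the two unit vectors has modulus
\[\bigl|\det\tfrac12(1+\gamma^{-1}\gamma')\bigr|=\prod\cos(\theta_j/2).\]
Some $|\theta_j|$ is at least $\pi/3$, and the non-real eigenvalues come in conjugate pairs since $\fg$ is reductive. So the product is at most $\cos^2(\pi/6)=3/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Since $d(A)$ is an integer, it suffices to obtain the bound $18n\sigma'$ for each $\sigma'>\sigma$. The action is faithful, so $H$ meets the center trivially and $\Ad$ embeds $H$ in $GL(\fg)$. In this proof $t$ is a formal variable.

\textit{Case 1: $H$ is infinite.} By Lemma \ref{modp}(1), no non-zero element of $V$ vanishes at $x$ to order greater than $l=\lfloor n\sigma\rfloor$. So $V^*$ is spanned by the $\xi_1\cdots\xi_jv$ with $j\leq l$ and $\xi_i\in\fg$. Choose $h\in H(\mC((t)))$ such that $\Ad h$ has a pole of order $a>0$ and $\Ad h^{-1}$ has a pole of order at most $a$. Rescale the operator $h$ on $V^*$ so that it fixes $v$. Then $h$ and $h^{-1}$ have poles of order at most $la$ on $V^*$. Choose $\eta\in\fg$ with $e=\lim_{t\to0}t^a\Ad(h)\eta\neq0$. On $V^*$ we have
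\[e^{2l+1}=\lim_{t\to0} t^{(2l+1)a}\,h\eta^{2l+1}h^{-1}=0.\]
Hence $e$ is nilpotent and $d(\exp\mC e)\leq2n\sigma$.

\textit{Case 2: $G$ is commutative.} Then $H$ is trivial and $d(A)$ is the degree of $A$. If $G$ is a torus, \S\ref{tools}(5) and Lemma \ref{modp}(2) with $Y=\{x\}$ give $\delta_1\leq(8/\pi)n\sigma$. Otherwise there is a non-zero homomorphism $z:G\to\mG_a$, and it is non-constant on some $\sigma'$-curve $C$. Lemma \ref{bb}(2) gives $-K_{X'}\cdot\ol C\geq\mult_x\ol C$, and Lemma \ref{bb}(1) gives $\delta_1\leq2n\sigma'$.

\textit{Case 3: $H$ is finite and $G$ is not commutative.} The map $\psi$ of Lemma \ref{finite} is non-constant on some $\sigma'$-curve. Let $C$ be its smooth projective model, with the maps $g:C\dashrightarrow G$ and $f:C\to X$. Put $\mu=\deg f^{-1}(x)$, so that $\deg f^*L\leq\sigma'\mu$. Since $G\to Gx$ is finite and \'etale, $f^{-1}(x)=g^{-1}(H)$.

For $p\in C$, let $\calO=\mC[[t]]$ be the completed local ring. Choose a basis $\xi_1,\dots,\xi_n$ of $\fg\otimes\calO$ and integers $a_i$ such that the $t^{a_i}\Ad(g)\xi_i$ are again a basis. Put
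\[b_i=\max(a_i,0),\qquad \tau_p=\sum_i b_i,\qquad \tau=\sum_p\tau_p.\]
The minors of $\Ad g$ have poles of order at most $\tau_p$ at $p$. So $\psi\circ g$ has degree at most $\tau$, and \S\ref{tools}(4) gives
\begin{equation}\label{e1}0<\mu\leq8\tau.\end{equation}

Let $\ol G$ be the closure of $G$ in $\mP(\mathrm{End}\,V^*)$ and let $\ol G'$ be a $(G\times G)$-equivariant resolution. Extend $g$ to a morphism $C\to\ol G'$. The right and left invariant vector fields show that $g^*T_{\ol G'}$ contains $\fg\otimes\calO_C+\Ad(g)(\fg\otimes\calO_C)$, which has rank $n$ and degree $\tau$. Thus
\begin{equation}\label{e2}\deg g^*(-K_{\ol G'})\geq\tau.\end{equation}

Next we show that
\begin{equation}\label{e3}\deg g^*\calO(1)\leq\deg f^*L+\sigma\tau.\end{equation}
Let $\ord_p$ denote the least order of an entry of a vector or matrix. The difference of the two degrees is $\sum_p\nu_p$, where $\nu_p=\ord_p(gv)-\ord_p(g)$. Fix $p$, and choose $s\in V$ such that $s_t=t^{-\ord_p(g)}s\circ g\in V\otimes\calO$ has non-zero constant term $s_0$. If $u\in\mC^n$ and $\xi=\sum u_it^{b_i}\xi_i$, then $\Ad(g)\xi\in\fg\otimes\calO$. Since $g\xi^jv=(\Ad(g)\xi)^jgv$, we get $s_t(\xi^jv)\in t^{\nu_p}\calO$ for all $j$. Write
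\[s_t\bigl(\exp(\textstyle\sum u_i\xi_i)v\bigr)=\sum_\alpha c_\alpha(t)u^\alpha .\]
We have shown that $t^{\sum b_i\alpha_i}c_\alpha\in t^{\nu_p}\calO$. So $c_\alpha(0)=0$ whenever $\sum b_i\alpha_i<\nu_p$. But $\sum c_\alpha(0)u^\alpha$ is the Taylor series of $s_0$ in formal coordinates at $x$. Lemma \ref{modp}(1) gives $\nu_p\leq\sigma\tau_p$, which proves \eqref{e3}.

Apply Lemma \ref{bb}(1) to $\ol G$. By \eqref{e1}, \eqref{e2} and \eqref{e3}, there is a one-parameter subgroup $A$ whose closure in $\ol G$ has degree at most $2n(8\sigma'+\sigma)\leq18n\sigma'$. The orbits of $A$ in $X$ are linear projections of this curve, so $d(A)\leq18n\sigma'$.
\end{proof}

Recall that the Seshadri constant $\varepsilon(D,x)$ is the infimum of $D\cdot C/\mult_xC$ over the curves through $x$, and that $D^n\geq\varepsilon(D,x)^n$ (\cite{La}, \S5.1).

\begin{cor}\label{seshadri}
Every nef $\mR$-divisor satisfies $\delta_1/18n\leq\varepsilon(D,x)\leq\delta_1$. In particular $D^n\geq(\delta_1/18n)^n$.
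\end{cor}

\begin{proof}
The upper bound is clear. For the lower bound, let $C\not\subset H$ be a $t$-curve and let $K$ be the group that it generates. On the $K$-variety $\ol{Kx}$ we have $\sigma\leq t$. A subgroup which acts non-trivially has a conjugate which moves $x$. So Proposition \ref{short} and \S\ref{red} give $\delta_1\leq\delta_1(K)\leq18nt$.
\end{proof}

\section{Quotients}\label{quot}

Let $K$ be a closed connected subgroup normalized by $H$, and let $F=\ol{Kx}$ have dimension $k$. Choose a smooth projective equivariant compactification $Y$ of $G/KH$, with base point $y$, on which $g\mapsto gF$ extends to a morphism to the Hilbert scheme of $X$. Let $\pi:X'\to Y$ be the induced flat family. It is integral, since its general fibre is, and $X'\to X$ is an equivariant birational morphism. We use the same symbol for a divisor on $X$ and its pull-back to $X'$.

For a normal subgroup, $Y$ carries a natural nef divisor, the normalized height of the fibres. The inequalities below are analogous to Zhang's inequality between height and essential minimum \cite{Zh}.

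\begin{lem}\label{quotient}
In the standard situation, suppose that $K=N$ is normal in $G$ and that $0<k<n$. Put
\[L'=\frac{\pi_*(L^{k+1})}{(k+1)\,L^k\cdot F}.\]
Then $L'$ is a nef $\mQ$-divisor on $Y$, and:
\begin{enumerate}
\item $L^{k+1}\cdot\ol{NAx}=(k+1)(L^k\cdot F)(L'\cdot\ol{Ay})$ for each one-parameter subgroup $A$ which moves $y$;
\item $L^n\geq(L^k\cdot F)\,(L')^{n-k}$ and $\sigma(L')\leq\sigma(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
By flatness, $\pi_*(L^{k+1})\cdot C=L^{k+1}\cdot\pi^{-1}(C)$ for every curve $C\subset Y$. This gives nefness and (1).

For large $m$, the sheaf $\calE_m=\pi_*\calO(mL)$ is locally free of rank $r=h^0(F,mL)$. The group $N$ acts trivially on $Y$, hence linearly on $\calE_m$. As $Nx$ is dense in $F$, there are $g_1,\dots,g_r\in N$ such that the map
\[\pi^*\calE_m\to\calO(mL)^{\oplus r},\qquad s\mapsto(g_1s,\dots,g_rs),\]
is an isomorphism at $x$. Its determinant shows that $L-\pi^*c_1(\calE_m)/rm$ is $\mQ$-linearly equivalent to an effective divisor. By asymptotic Riemann--Roch over the curves of $Y$, the classes $c_1(\calE_m)/rm$ converge numerically to $L'$. So $L-\pi^*L'$ is pseudo-effective. Both terms are nef, hence $L^n\geq L^k\cdot(\pi^*L')^{n-k}$.

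Finally, let $f:C\to X'$ be the normalization of a curve through $x$. Its translates cover the open orbit, so $\deg f^*\pi^*L'\leq\deg f^*L$. Also $(\pi f)^{-1}(y)\supset f^{-1}(x)$ as schemes. Thus every $t$-curve for $L$ is a $t$-curve for $L'$.
\end{proof}

To lift one-parameter subgroups from a quotient by $\mG_a$, we use the following statement about surfaces.

\begin{lem}\label{surface}
Suppose that $\dim G=n=2$, that $L$ is ample, and that $N\simeq\mG_a$ is a normal subgroup of degree $d$. Then there is a one-parameter subgroup different from $N$ of degree at most $4L^2/d$.
\end{lem}

\begin{proof}
We may assume that we are in the standard situation. Suppose first that $G=\mG_a^2$. Apply Lemma \ref{bb} to a general member of $|L|$. We get $\delta_1\,(L\cdot\ol{Ax})\leq4L^2$ for every one-parameter subgroup $A$. If $\delta_1=d$, any $A\neq N$ will do. Otherwise $\delta_1$ is attained by a subgroup other than $N$, and we use the inequality with $A=N$.

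In the remaining case $G=N\rtimes T$ with $T\simeq\mG_m$. The group $H$ is cyclic, say of order $q$, and we may choose $T\supset H$. Write the elements of $G$ as $\lambda(z)\exp(ue)$, where $\lambda$ parametrizes $T$ and $e$ spans the Lie algebra of $N$. By $s\mapsto s(gv)$, we identify $V$ with a space of functions $\bigoplus_jz^jV_j$, where $V_j\subset\mC[u]$. Up to sign, $e$ acts as $z^{-a}\partial_u$ for an integer $a$, and we may suppose $a\geq0$. So $\partial_uV_j\subset V_{j-a}$. After twisting the linearization, we may suppose that the least $j$ which occurs is $0$. Then $1\in V_0$.

Let $j(u)$ be the largest $j$ such that $V_j$ does not vanish at $u$. The torus $T_u=\exp(-ue)\,T\exp(ue)$ has degree $j(u)/|T_u\cap H|$. Let $h=j(u_1)$ be the minimum of the function $j$. We claim that
\[hd\leq qL^2.\]
Let $C$ be the smooth projective model, possibly disconnected, of the zero set in $G$ of a general element of $V$. On $C$, the function $z$ has degree $d$ and $L$ has degree $qL^2$. The latter degree is the sum, over $p\in C$, of the largest order of pole of an element of $V$ at $p$. Each term is non-negative because $1\in V$. If $z$ has a pole of order $b$ at $p$, the term is at least $hb$: use $z^jf(u)$ with $j\geq h$ and $f\neq0$, chosen so that $f(u(p))\neq0$ when $u(p)$ is finite. This proves the claim.

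The group $H$ acts on the $u$-line through the character $z^{-a}$ and preserves the function $j$. If it fixes $u_1$, then $H\subset T_{u_1}$, and $T_{u_1}$ has degree $h/q\leq L^2/d$. Otherwise $a>0$ and the minimum is attained at two points. A non-zero $f\in V_j$ vanishes at both to order at least $(j-h)/a$, and it has degree at most $j/a$. Hence $j\leq2h$, and $T$ has degree at most $2h/q\leq2L^2/d$.
\end{proof}

\section{Bigness of nef divisors}

\subsection{The volume}

\begin{thm}\label{main}
For each $n$ there is $c_n>0$ with the following property. Let a connected linear algebraic group act with a dense orbit on a projective variety of dimension $n$, and let $D$ be a nef $\mR$-divisor. Then
\[c_n\,\delta_1\cdots\delta_n\leq D^n\leq n!\,\delta_1\cdots\delta_n.\]
\end{thm}

The lower bound amounts to $\delta_n\lesssim\sigma$. We prove this by passing to a quotient, and to the preimages of curves in the quotient. Both have smaller dimension unless the quotient is itself a curve. That case needs separate arguments, the main one being a rescaling of the divisor in the direction of the base.

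\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may assume that we are in the standard situation, so the $\delta_i$ are positive integers.

\textit{Step 1: the upper bound.} Let $K=G_{\delta_n-1}$ and $k=\dim Kx<n$. Then $\delta_i(K)=\delta_i$ for $i\leq k$, and $\delta_i=\delta_n\geq\sigma$ for $i>k$. Lemma \ref{modp}(2) and the inductive hypothesis give
\[L^n\leq n!\,\sigma^{n-k}\delta_1\cdots\delta_k\leq n!\,\sigma\,\delta_1\cdots\delta_{n-1}.\]
This proves the upper bound. It also shows that the lower bound implies $\delta_n\lesssim\sigma$. So we may use the latter inequality for nef divisors in smaller dimension.

Conversely, Lemma \ref{zero} and the inductive hypothesis give
\begin{equation}\label{star}
L^n\gtrsim\sigma^{n-l}\,\delta_1\cdots\delta_l\qquad\text{for some } l<n.
\end{equation}
Hence the lower bound holds whenever $\delta_n\lesssim\sigma$.

\textit{Step 2: the lower bound when $G$ has a normal subgroup $N\simeq\mG_a$.} Let $d$ be the degree of $N$. Let $(Y,L')$ be as in Lemma \ref{quotient}, with minima $\delta'_i$. Then
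\[L^n\geq d\,(L')^{n-1}\gtrsim d\,\delta_1'\cdots\delta'_{n-1}.\]
If $A$ moves $y$, apply Lemma \ref{surface} to $\ol{NAx}$. By Lemma \ref{quotient}(1), we get a one-parameter subgroup $A'$ with $NA'=NA$ and of degree at most $8L'\cdot\ol{Ay}$. Hence, for $t\geq8\delta'_i$, the orbit $G_ty$ has dimension at least $i$. Moreover $\dim G_tx\geq\dim G_ty$, with strict inequality when $t\geq d$. So the $\delta_i$ are bounded by the numbers $d,8\delta'_1,\dots,8\delta'_{n-1}$ put in increasing order. This gives the lower bound.

\textit{Step 3: choice of a normal subgroup.} From now on, $t$ is the least value of $d(A)$ over all the one-parameter subgroups of $G$. By Proposition \ref{short}, $t\lesssim\sigma$. If $t$ is attained by a central torus, we call it $N$.

Otherwise there is a non-zero $e\in\fg$ with $e^{t+1}V=0$. Indeed, if $t$ is attained by a non-central torus, we can take an eigenvector of non-zero weight. These elements, together with $0$, form a closed $G$-stable cone, so we may suppose that $e$ is an eigenvector of a Borel subgroup. Then $e$ generates a simple $G$-submodule of $\fg$, that is, a minimal ideal. Let $N$ be the corresponding normal subgroup. It is either a vector group, or an almost simple group of which $e$ is a long root vector.

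In every case $N$ is generated by one-parameter subgroups of degree at most $t$. Let $F=\ol{Nx}$ and $k=\dim F\geq1$. If $k=n$, then $\delta_n\leq t\lesssim\sigma$ and we are done.

\textit{Step 4: the case $k\leq n-2$.} Let $(Y,L')$ be as in Lemma \ref{quotient}. By Step 1, its last minimum satisfies $\delta'_{n-k}\lesssim\sigma(L')\leq\sigma$. Let $A$ be a one-parameter subgroup which moves $y$, with $L'\cdot\ol{Ay}\leq\delta'_{n-k}$. We claim that $\delta_{k+1}(NA)\lesssim\sigma$.

This is clear if $\delta_{k+1}(NA)\leq t$. Otherwise all the one-parameter subgroups of $NA$ of degree at most $t$ lie in $N$, so $\delta_i(NA)=\delta_i(N)$ for $i\leq k$. Since $k+1<n$, the inductive hypothesis and Lemma \ref{quotient}(1) give
\[\delta_{k+1}(NA)\prod_{i\leq k}\delta_i(N)\lesssim L^{k+1}\cdot\ol{NAx}\lesssim\sigma\,L^k\cdot F\lesssim\sigma\prod_{i\leq k}\delta_i(N).\]
This proves the claim. Thus, for some $c$ depending only on $n$, the group $G_{c\sigma}$ contains $NH^0$ and all such $A$. It is therefore equal to $G$, and $\delta_n\lesssim\sigma$.

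\textit{Step 5: the case $k=n-1$.} Choose a one-parameter subgroup $A$ such that $NAx$ is dense. Since $\delta_i(NA)\geq\delta_i$, the lower bound for $NA$ implies the one for $G$. If $N$ is a vector group, then $NA$ is solvable and has a normal subgroup $\mG_a$, so Step 2 applies. Otherwise $NA=NZ$, with $Z$ a one-parameter subgroup central in $NA$. If $Z\simeq\mG_a$, Step 2 applies again. If $NZ$ is a torus, we use \S\ref{tools}(5).

There remains the case where $N$ is almost simple and $Z\simeq\mG_m$. If $\delta_n(NZ)\leq(n+1)t$, then $\delta_n\lesssim\sigma$ and we are done. Otherwise replace $G$ by $N\times Z$, which acts with finite kernel, and take $H$ and the minima with respect to this group. Let $r\geq1$ be the largest integer with
\begin{equation}\label{r}(r+n)t<\delta_n.\end{equation}
Then $\delta_n\leq(n+2)rt$.

We construct another polarized compactification of $G/H$. The projection of $H$ to $Z$ is a finite group $\mu_s$ of roots of unity, and $H\cap Z$ is trivial. Let $H_N$ be the projection of $H$ to $N$. The divisor $L$ descends to an ample $\mQ$-divisor on $X/\mu_{rs}$. Define a new action of $G$ on this quotient by letting $(g,z)$ act as $(g,z^{1/r})$ did. The stabilizer of the image of $x$ becomes $H_N\times\mu_s$, which contains $H$ with index $s$. Let $X_r$ be the normalization of $X/\mu_{rs}$ in the function field of $G/H$, and let $L_r$ be the pull-back of the divisor. Then
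\[L_r^n=L^n/r.\]
The one-parameter subgroups of $N$ have the same degrees for $L_r$ as for $L$. Since $N$ is normal, they also have the same $d(A)$.

We claim that every one-parameter subgroup $A\not\subset N$ has degree greater than $t$ for $L_r$. Such an $A$ lies in a maximal torus $T_N\times Z$. For a rational cocharacter $(\lambda,a)$ of this torus, let $|(\lambda,a)|$ be the difference of its extreme values on the weights of $v$. This is a seminorm. If $(\lambda,a)$ is integral, it is the degree of $L$ on the parametrized orbit of $x$, and the corresponding degree of $L_r$ is $|(\lambda,a/r)|$.

Let $(\lambda,a)$ be a primitive cocharacter of $A$ divided by $|A\cap H|$. Then $a\neq0$, $\exp2\pi i(\lambda,a)\in H$, and the degree of $A$ for $L_r$ is $|(\lambda,a/r)|$. Suppose that this is at most $t$, so that $|(r\lambda,a)|\leq rt$. Since $e^{t+1}V=0$, we have $|(\alpha^\vee,0)|\leq2t$ for every long root $\alpha$ of $N$. These coroots span the rational cocharacters of $T_N$, and $\dim T_N\leq n$. By rounding coefficients, we find $\lambda'$ such that $\lambda'-\lambda$ is integral and $|(\lambda'-r\lambda,0)|\leq nt$. Then $\exp2\pi i(\lambda',a)\in H$. So the one-parameter subgroup in the direction $(\lambda',a)$ has degree at most $|(\lambda',a)|\leq(r+n)t$ for $L$. Together with $N$ it generates $G$, which contradicts \eqref{r}. This proves the claim.

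By the claim and \eqref{r}, we have $\delta_i(L_r)=\delta_i\leq t$ for $i<n$. Moreover $d(A)\geq t$ on $X_r$ for every $A$, so $\sigma(L_r)\geq t/18n$ by Proposition \ref{short}. Applying \eqref{star} to $(X_r,L_r)$, we obtain
\[L^n=rL_r^n\gtrsim rt\,\delta_1\cdots\delta_{n-1}\gtrsim\delta_1\cdots\delta_n.\qedhere\]
\end{proof}

\subsection{The Iitaka dimension}

\begin{cor}\label{iitaka}
Let $X$ be normal and let $D$ be a nef $\mQ$-divisor. Then $D$ is big if and only if $D\cdot\ol{Ax}>0$ for every one-parameter subgroup $A\not\subset H$. In general
\[\kappa(D)=n-\dim G_0x=\#\{i:\delta_i>0\}.\]
\end{cor}

\begin{proof}
The degrees have bounded denominators, so $\delta_i=0$ exactly for $i\leq k:=\dim G_0x$. The first statement follows from Theorem \ref{main}.

Suppose $k>0$. We descend $D$, by a standard argument, along the family $\pi$ of \S\ref{quot} for $K=G_0$. Let $L$ be ample on $X$. The minima of $D+\eta L$ on $F$ are $O(\eta)$, so $(D+\eta L)^k\cdot F=O(\eta^k)$. Hence $D\cdot L^{k-1}\cdot F=0$. By flatness and nefness, $D$ is numerically trivial on every fibre of $\pi$.

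Normalize $X'$. The fibres are connected and of pure dimension $k$. A general one is normal and unirational, so $D$ is torsion on it. Therefore $D\sim_\mQ\pi^*D'+E$, where $E$ is vertical, effective, and omits a component over each prime divisor of $Y$. If $E\neq0$, some fibre meets its support without being contained in it. That fibre contains a curve on which $E$ is positive, which is absurd. So $D\sim_\mQ\pi^*D'$.

The divisor $D'$ is nef. If $D'\cdot\ol{Ay}=0$, then $A\subset G_0$, so $A$ fixes $y$. Thus $D'$ is big, and $\kappa(D)=\dim Y=n-k$.
\end{proof}

\subsection{Spherical varieties}
Let $G$ be reductive with Borel subgroup $B$, and let $X$ be a projective spherical variety. We recall some facts from \cite{Kn} and \cite{Br89}. Let $M$ be the $\mQ$-vector space spanned by the weights of the rational $B$-eigenfunctions, and let $\calV\subset M^*$ be the valuation cone. Each of the finitely many $B$-stable prime divisors $F$ defines $\rho(F)\in M^*$. If $F$ is $G$-stable then $\rho(F)\in\calV\smallsetminus\{0\}$; the other $F$ are the colors. To a closed orbit corresponds the cone $\calC$ generated by the $\rho(F)$ such that $F$ contains the orbit. These cones cover $\calV$.

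If $D=\sum a_FF$ is a nef $B$-stable $\mQ$-divisor, then for each $\calC$ there is a unique $h_\calC\in M$ with $h_\calC(\rho(F))\leq a_F$ for all $F$, and with equality when $F$ contains the orbit. Let $h$ be the average of the $h_\calC$.

\begin{thm}\label{spherical}
The nef divisor $D$ is big if and only if both of the following conditions hold:
\begin{enumerate}
\item for no non-empty set of colors $F$ with $h(\rho(F))=a_F$ does a combination of the $\rho(F)$ with positive coefficients lie in $-\calV$;
\item the $h_\calC$ do not all agree on any non-zero vector of $\calV\cap-\calV$.
\end{enumerate}
If $X$ is sober, that is, $\calV\cap-\calV=0$, the second condition is empty.
\end{thm}

The sets excluded in (1) are distinguished in the sense of Luna \cite{Lu}. The proof is an instance of Gale duality; see \cite{Zg} for its use on spherical varieties.

\begin{proof}
Let $S$ be the set of all $F$ with $h(\rho(F))=a_F$. Equivalently, $h_\calC(\rho(F))=a_F$ for every $\calC$. Every non-empty complete linear system has a $B$-stable member. So, by Kodaira's lemma, $D$ is big if and only if it is $\mQ$-linearly equivalent to a combination of all the $F$ with positive coefficients. Now $D\sim_\mQ\sum(a_F-h(\rho(F)))F$, where the coefficients are non-negative and vanish exactly on $S$. Hence $D$ is big if and only if some element of $M$ is positive on $\rho(S)$. By duality, this means that there is no non-trivial relation $\sum_{F\in S}c_F\rho(F)=0$ with $c_F\geq0$.

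Suppose that there is such a relation. If it involves a color, then (1) fails. If not, any $\rho(F)$ which occurs in it violates (2).

For the converse, let $w\in\calV$ be a vector on which all the $h_\calC$ agree. Choose $\calC\ni w$ and write $w=\sum c_F\rho(F)$, with $c_F>0$, in terms of the generators of $\calC$. Then $\sum c_Fa_F=h_\calC(w)=h(w)$, so all these $F$ lie in $S$. If (1) fails, apply this to the opposite of the given combination. If (2) fails, apply it to the given vector and to its opposite. In both cases we get a non-trivial relation.
\end{proof}

Suppose that $X$ is a symmetric variety of a semisimple group and that $D$ is $G$-stable, which is the case to which Ruzzi reduces. Then $-\calV$ is the dominant chamber, the colors map onto the simple restricted coroots, and $a_F=0$ for every color. A set of simple coroots has a dominant combination with positive coefficients exactly when it is a union of bases of irreducible factors. So (1) says that $\sum h_\calC$ is orthogonal to no irreducible factor. This is the criterion of \cite{Ru}.

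\section{Final remarks}

The group has to be linear. Let $X=\mP(\calE)$, where $\calE$ is the non-split extension of $\calO$ by $\calO$ on an elliptic curve. The complement of the distinguished section $D$ is an algebraic group, the universal vector extension of the curve, and it contains no complete curve. So the nef divisor $D$ has degree at least $1$ on every curve which meets the open orbit, while $D^2=0$.

The upper bound of Theorem \ref{main} is an equality for $(\mP^1)^n$. We have not determined the best constant $c_n$, and the proof gives a very small one. The best constant decreases at least exponentially. To see this, let the units of $\mC[e]/(e^{n+1})$ act on the projectivization $\mP^n$ of this algebra, and let $D$ be a hyperplane. Then $D^n=1$, while the minima are the numbers $\lfloor n/j\rfloor$ with $1\leq j\leq n$. Hence $c_n\leq2^{-\lfloor n/2\rfloor}$. We do not know whether one can take $c_n=c^n$ with an absolute constant $c$, as one can for toric varieties.

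\end{document}
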